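\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Gd}{\widehat{\Gamma}_d}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FC}{\mathfrak{C}}

\title{A Simpler Isomorphism Test for Graphs of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

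\begin{document}
\maketitle

\begin{abstract}
Grohe, Neuen and Schweitzer (FOCS 2018) showed that isomorphism of $n$-vertex graphs of maximum degree $d$ can be tested in time $n^{\OO((\log d)^c)}$. We give a short proof of this theorem and of its generalization to string isomorphism for groups whose composition factors embed in $S_d$. The main new point is that local certificates need not be aggregated: a single certificate suffices to shrink the group, and the algorithm does so without branching. Like the original proof, ours calls Babai's quasipolynomial algorithm on instances whose size depends only on~$d$.
\end{abstract}

\section{Introduction}

Luks \cite{Luks82} proved that isomorphism of graphs of bounded degree can be decided in polynomial time. For maximum degree $d$, the refinement of his method in \cite{BKL83} takes time $n^{\OO(d/\log d)}$. More than thirty years later, Babai \cite{Babai16} extended the same group theoretic framework to a quasipolynomial algorithm for all graphs. Grohe, Neuen and Schweitzer \cite{GNS18} then found a common generalization of the two results. The purpose of this paper is to give a simpler proof of their theorem.

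\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that isomorphism of $n$-vertex graphs of maximum degree $d\ge 2$ can be decided in time $n^{\OO((\log d)^c)}$.
\end{theorem}

As usual, the actual work concerns the \emph{String Isomorphism Problem}, which asks for the elements of a given permutation group that carry one string to another. Let $\Gd$ be the class of groups whose composition factors embed in $S_d$. We solve String Isomorphism for $\Gd$-groups within the same time bound (Theorem~\ref{thm:string}), which is the main technical result of \cite{GNS18}. The overall plan is also taken from there. One first changes the action of the group so that it preserves a tree of partitions with small branching. One then solves the problem on such trees by a variant of Babai's method of local certificates.

The main simplification is in the second half. Suppose that the group permutes at most $d$ top-level blocks. In \cite{Babai16,GNS18} a certificate is computed for every small test set of blocks, the certificates are compared in pairs, and a case analysis aggregates them into a list of subproblems. Since the recursion branches, every subproblem has to be substantially easier. This is the reason why those proofs need symmetry defects, bounds on multiple transitivity, and an analysis of how the degree of a giant representation decreases.

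We compute a certificate for only one tuple $u$ of blocks. It is simply the restriction of the first string to a certain window, and we ask at which translates of $u$ this pattern occurs. If it is missing somewhere, then the set of its occurrences is a non-trivial invariant, and we pass to the stabilizer of that set. If it occurs everywhere, then we obtain automorphisms that are transitive on the blocks, and we may fix a block at no cost. Neither case branches. Hence \emph{any} proper subgroup is enough progress, because a subgroup of $S_d$ can shrink at most $\log d!$ times.

In the first half we describe the new action by a chain of subgroups. The passage from primitive to transitive groups then amounts to intersecting chains. This replaces the two-stage construction of \cite{GNS18} and makes its semi-regular levels unnecessary. The required bound for primitive $\Gd$-groups follows by counting composition factors, without the base size theorems for linear groups used in \cite{GNS18}.

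No result of \cite{GNS18} is assumed. We rely on standard permutation group algorithms, on four general theorems about permutation groups (Section~\ref{sec:known}), and on Babai's algorithm. As in \cite{GNS18}, the proof depends on the classification of finite simple groups, and Babai's algorithm is a black box applied to instances of size $2^{(\log d)^{\OO(1)}}$. The case $d=n$ of the theorem is Babai's result, and we do not reprove it.

The idea of growing a window until local automorphisms become global ones is Babai's, and its adaptation to trees is due to \cite{GNS18}. Neuen \cite{Neuen20} extended the machinery of \cite{GNS18} to hypergraphs. A recent preprint of Hajiaghayi and JafariRaviz \cite{HJ26} gives the stronger bound $n^{\OO(\log d)}$. It uses the structure theorem for primitive groups from \cite{GNS18} together with Babai's aggregation step, and it replaces the change of action by a finer analysis of the recursion in terms of several progress measures. We do not recover that bound.

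\paragraph{Outline}
Section~\ref{sec:primitive} collects what we need about primitive groups, and Section~\ref{sec:sequences} changes the action. Sections~\ref{sec:orbits} and~\ref{sec:certificates} construct the local certificate. The algorithm is given in Section~\ref{sec:algorithm}, and Theorem~\ref{thm:main} is derived in Section~\ref{sec:graphs}.

\section{Preliminaries}

Throughout, $d\ge2$ is an integer, logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. All implied constants are absolute.

\subsection{Permutation groups}

Groups are finite and act from the right. For $G\le\Sym(\Omega)$ we put $n=|\Omega|$. The stabilizers of a point, of a set, and of all points of a set are $G_\alpha$, $G_\Delta$ and $G_{(\Delta)}$. If $G$ acts on a set $X$, for example an orbit or a block system, then $G^X$ is the induced group and $G_{(X)}$ is the kernel. For partitions, $\FB\succ\FB'$ means that $\FB'$ is strictly finer than $\FB$, and $\FB[\Delta]$ consists of the nonempty sets $B\cap\Delta$ with $B\in\FB$. The class $\Gd$ is closed under subgroups, quotients and extensions \cite{Luks82}.

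Groups are given by generating sets, which we keep of polynomial size, and a coset is given by a group and a representative. Orders, membership, orbits, pointwise stabilizers, minimal block systems, and kernels and preimages under an action can be computed in polynomial time. The action on the cosets of a given subgroup can be computed in time polynomial in $n$ and the index. See \cite{Seress03} for these facts. One can also compute in polynomial time a composition series with permutation representations of its factors \cite{Luks87}, and the socle with its simple direct factors \cite{KL90}.

\subsection{String Isomorphism and Luks's reductions}\label{sec:luks}

A \emph{string} is a map $\fx\colon\Omega\to\Sigma$, and $\fx^g$ is defined by $\fx^g(\alpha^g)=\fx(\alpha)$. For $K\subseteq\Sym(\Omega)$ and a \emph{window} $W\subseteq\Omega$ let
\[
 \Iso_K^W(\fx,\fy)=\{g\in K\mid \fx(\alpha)=\fy(\alpha^g)\text{ for all }\alpha\in W\}.
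\]
We omit $W$ if $W=\Omega$, and we write $\Aut_G(\fx)=\Iso_G(\fx,\fx)$. To solve String Isomorphism means to compute $\Iso_G(\fx,\fy)$ for a given group $G$.

Let $H$ be a group and let $W$ be $H$-invariant. Then $\Iso_H^W(\fx,\fx)$ is a group, and
$\Iso^W_{Hg}(\fx,\fy)=\Iso^W_H(\fx,\fy^{g^{-1}})g$
is empty or a right coset of it. This set can be computed \emph{orbit by orbit}. Choose an orbit $\Delta\subseteq W$ of $H$, solve an instance for the transitive group $H^\Delta$, and lift the answer to obtain $\Iso^\Delta_{Hg}(\fx,\fy)$. Unless this set is empty, continue with it in place of $Hg$ and with $W\setminus\Delta$ in place of $W$. The instances solved in this way have pairwise disjoint domains, and each domain is an orbit of a subgroup of $H$.

Luks's second reduction splits $G$ into the cosets $Hg$ of a subgroup and forms the union of the sets $\Iso_{Hg}(\fx,\fy)$. This union is known to be empty or a coset, so its representation is easily obtained from those of the parts.

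\begin{theorem}[Babai \cite{Babai16}; see also \cite{Helfgott19}]\label{thm:babai}
String Isomorphism for arbitrary groups of degree $n$ can be solved in time $2^{(\log n)^{\OO(1)}}$.
\end{theorem}

\section{The structure of primitive groups}\label{sec:primitive}

\subsection{Known results}\label{sec:known}

\begin{theorem}[Cameron \cite{Cameron81}, Mar\'oti \cite{Maroti02}]\label{thm:cameron}
There is a constant $c_0\ge1$ such that every primitive group $P$ of degree $k$ has order at most $k^{c_0\log k}$ or is a \emph{Cameron group}. The latter means that $A_m^r\le P\le S_m\wr S_r$ in the product action on $\binom{[m]}{s}^r$, where $m\ge5$, $1\le s\le m/2$ and $r\ge1$.
\end{theorem}

A Cameron group permutes the $r$ coordinates transitively, since it is primitive, and $A_m^r$ has trivial centralizer in it. So $A_m^r$ is its unique minimal normal subgroup.

We need only the following coarse form of the O'Nan--Scott Theorem, combined with the solvability of outer automorphism groups of simple groups (Schreier's conjecture).

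\begin{theorem}[{see \cite[Chapter 4]{DM96}}]\label{thm:onan}
Let $P$ be primitive of degree $b\ge2$ and let $\alpha$ be a point. The socle of $P$ is a transitive group $S=T_1\times\dots\times T_r$ whose factors are isomorphic to one simple group $T$, and one of the following holds.
\begin{enumerate}
\item $T$ has prime order $p$, $|S|=b=p^r$, and $P/S$ embeds in $\GL(r,p)$.
\item $T$ is non-abelian, $\Out(T)$ is solvable, and $P/S$ embeds in $\Out(T)\wr S_r$. Moreover, $|S|\le b^2$ or $S_\alpha=(T_1)_\alpha\times\dots\times(T_r)_\alpha$.
\end{enumerate}
\end{theorem}

A logarithmic bound on the composition length was first stated by Pyber \cite{Pyber93}.

\begin{theorem}[{Glasby, Praeger, Rosa and Verret \cite[Theorem 1.3]{GPRV18}}]\label{thm:length}
A primitive group of degree $b\geq 2$ has composition length at most $\frac83\log b$.
\end{theorem}

\begin{theorem}[{Jordan, Liebeck; see \cite[Theorem 5.2A]{DM96}}]\label{thm:jordan}
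Let $j\ge1$ and $m\ge10j$. If $R\le A_m$ has index less than $2^j$, then $(A_m)_{(\Delta)}\le R\le(A_m)_\Delta$ for some $\Delta\subseteq[m]$ with $|\Delta|<j$.
\end{theorem}

The cited statement covers indices below $\binom mj\ge2^j$. Its exceptions have $m\le9$ or index $\frac12\binom{m}{m/2}\ge2^j$, so they do not occur here.

\subsection{Primitive groups of small degree}

Let $D=D(d)=\lceil d^{c_0\log d}\rceil$, and let $t=t(d)$ be the least integer with $t\ge5$ and $t!/2>D$. Both $\log D$ and $t$ are $\OO((\log d)^2)$. A \emph{test tuple} for a permutation group is a tuple of $t$ distinct points such that every even permutation of its entries is induced by some element of the group.

\begin{lemma}\label{la:small-degree}
Let $P$ be primitive of degree at most $d$.
\begin{enumerate}
\item\label{it:normal} Every non-trivial normal subgroup of $P$ has index at most $D$.
\item\label{it:test} $|P|\le Dd^{2t}$, or $P$ has a test tuple.
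\item\label{it:simple} If $P$ is simple, then $|P|\le D$ or $P\cong A_m$ with $5\le m\le d$. Consequently, the same holds for every composition factor of a $\Gd$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $P$ is a Cameron group. Then $2r\le2^r\le m^r\le d$, and so $|P:A_m^r|\le(2r)^r\le d^{\log d}\le D$. This proves Part~\ref{it:normal}.

If $m<2t$, then $|A_m^r|\le m^{mr}\le d^{2t}$. Otherwise choose an $(s-1)$-element set $Z\subseteq[m]$ and distinct $a_1,\dots,a_t\in[m]\setminus Z$. Take $t$ points with first coordinates $Z\cup\{a_1\},\dots,Z\cup\{a_t\}$ that agree in all other coordinates. The subgroup $\Alt(\{a_1,\dots,a_t\})$ of the first factor of $A_m^r$ shows that they form a test tuple. This proves Part~\ref{it:test}.

If $P$ is simple, then $P=A_m^r$ and $r=1$. Finally, a simple subgroup of $S_d$ acts faithfully and primitively on a minimal block system of any non-trivial orbit.
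\end{proof}

\subsection{Primitive groups with restricted composition factors}

The next lemma is a weak form of a bound from \cite[Section~3]{GNS18}. Estimating the $q$-part of $|\GL(r,p)|$ for a prime $q\ne p$ is an idea from \cite{Luks82}.

\begin{lemma}\label{la:socle-index}
Let $P\in\Gd$ be primitive of degree $b\ge2$ with socle $S$. Then $|P:S|\le b^{\OO((\log d)^2)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:length}, the composition factors of $P/S$ of order at most $D$ contribute at most $D^{3\log b}=b^{\OO((\log d)^2)}$ to its order. By Lemma~\ref{la:small-degree}, the others are groups $A_{m_1},\dots,A_{m_\ell}$ with $5\le m_i\le d$. Let $a$ be the product of their orders, and let $\nu_q(a)$ be the exponent of the prime $q$ in $a$. We claim that $\nu_q(a)\le3\log b$ for some $q\in\{2,3\}$.

In Case~2 of Theorem~\ref{thm:onan}, the group $\Out(T)^r$ is solvable, so $a$ divides $r!$. Hence $\nu_3(a)\le r\le3\log b$ by Theorem~\ref{thm:length}. In Case~1, $a$ divides $|\GL(r,p)|$. Choose $q\in\{2,3\}\setminus\{p\}$. Then $p^2\equiv1\pmod 3$ if $q=3$, and $p^2\equiv1\pmod4$ if $q=2$. Lifting the exponent gives $\nu_q(p^{2i}-1)=\nu_q(p^2-1)+\nu_q(i)$, and therefore
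\[
 \nu_q(a)\le\sum_{i=1}^r\nu_q(p^i-1)\le r\,\nu_q(p^2-1)+\nu_q(r!)\le2r\log p+r\le3\log b.
\]
This proves the claim. For $m\ge5$ and $q\in\{2,3\}$ we have $\nu_q(m!/2)\ge\lfloor m/3\rfloor\ge m/5$. So $\sum_im_i\le15\log b$, and $a\le d^{\sum_im_i}\le b^{15\log d}$.
\end{proof}

\section[d-ary block system sequences]{$d$-ary block system sequences}\label{sec:sequences}

\begin{definition}[\cite{GNS18}]
A \emph{$d$-ary sequence} for $G\le\Sym(\Omega)$ is a sequence of $G$-invariant partitions $\{\Omega\}=\FB_0\succ\dots\succ\FB_h=\{\{\alpha\}\mid\alpha\in\Omega\}$ such that $|\FB_i[B]|\le d$ for all $i\in[h]$ and $B\in\FB_{i-1}$.
\end{definition}

If $H\le G$ and $\Delta$ is $H$-invariant, then the partitions $\FB_i[\Delta]$, with repetitions deleted, form a $d$-ary sequence for $H^\Delta$. We say that $H^\Delta$ \emph{inherits} the sequence.

In this section we give a transitive $\Gd$-group a new action that has a $D$-ary sequence. It is convenient to work with stabilizers instead of partitions. A \emph{$D$-chain} from $G$ to $H$ is a chain of subgroups $G=H_0\ge\dots\ge H_\ell=H$ in which every index $|H_{i-1}:H_i|$ is at most $D$. This bound on the indices is preserved if we intersect all terms with a subgroup, multiply them by a normal subgroup, or take their preimages under an epimorphism.

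We shall need the natural action of an alternating group. Much faster methods are known for this task (cf.\ \cite{BLS87}), but a direct search is enough for us.

\begin{lemma}\label{la:natural}
Given $T\le\Sym(\Omega)$ isomorphic to $A_m$, $m\ge5$, an isomorphism $T\to A_m$ can be computed in time $n^{\OO(\log m)}$.
\end{lemma}

\begin{proof}
It suffices to find a subgroup of index $m$ and let $T$ act on its cosets. For the analysis identify $T$ with $A_m$, and let $j=\lfloor\log n\rfloor+1$. If $m<10j$, put $K=1$. Otherwise choose $\alpha\in\Omega$ with $T_\alpha\ne T$. By Theorem~\ref{thm:jordan}, $T_\alpha$ stabilizes a nonempty set $\Delta\subseteq[m]$ of size less than $j$. Choose $g\in T$ with $|\Delta\setminus\Delta^g|=1$, and put $K=T_\alpha\cap T_{\alpha^g}$.

In both cases $K$ has index $n^{\OO(\log m)}$ and fixes a point of $[m]$. The stabilizer $A_{m-1}$ of this point is $2$-generated, so it is generated by $K$ and two members of any transversal of $K$. We try all pairs from a transversal, with $K=1$ in the first case and with all two-point stabilizers $K$ in the second.
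\end{proof}

\begin{lemma}\label{la:primitive-chain}
Let $P\in\Gd$ be primitive of degree $b\ge2$ and let $\alpha$ be a point. In time $b^{\OO(\log d)}$ one can compute a $D$-chain from $P$ to a subgroup $J\le P_\alpha$ with $|P:J|\le b^{\OO((\log d)^2)}$.
\end{lemma}

\begin{proof}
Compute a composition series of $P$. Every factor of order greater than $D$ is some $A_m$ with $m\le d$. Refine each such step by fixing the points of $[m]$ one at a time, using Lemma~\ref{la:natural}. The result is a $D$-chain from $P$ to $1$.

Let $S=T_1\times\dots\times T_r$ be the socle, so that $r\le3\log b$ by Theorem~\ref{thm:length}. If $|T_1|\le D$ or $|S|\le b^2$, then $|P|\le b^{\OO((\log d)^2)}$ by Lemma~\ref{la:socle-index}, and we take $J=1$.

Otherwise the $T_i$ are copies of some $A_m$ with $m\le d$, and by Theorem~\ref{thm:onan} the indices $b_i=|T_i:(T_i)_\alpha|$ have product $b$. Multiplying our chain by $S$ gives a $D$-chain from $P$ to $S$, which we now extend. The group $(T_i)_\alpha$ contains the pointwise stabilizer of a set $\Delta_i$ of at most $10(1+\log b_i)$ points in the natural domain of $T_i$. Indeed, let $j=\lfloor\log b_i\rfloor+1$, and take the whole domain if $m<10j$, and the set from Theorem~\ref{thm:jordan} otherwise. A smallest such $\Delta_i$ is found by exhaustive search in time $b^{\OO(\log d)}$. Altogether these sets contain at most $10(r+\log b)\le40\log b$ points. Fixing them one at a time extends the chain to a subgroup $J\le S_\alpha$ with $|S:J|\le d^{40\log b}$. Lemma~\ref{la:socle-index} now gives the bound on $|P:J|$.
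\end{proof}

\begin{theorem}\label{thm:lift}
Let $G\le\Sym(\Omega)$ be a transitive $\Gd$-group. In time $n^{\OO((\log d)^2)}$ one can compute a transitive action of $G$ on a set $\Omega^*$ of size $n^{\OO((\log d)^2)}$, a $D$-ary sequence for this action, and a $G$-equivariant surjection $\pi\colon\Omega^*\to\Omega$.
\end{theorem}

\begin{proof}
Fix $\alpha\in\Omega$. From a maximal chain of blocks containing $\alpha$ we get subgroups $G=L_0>\dots>L_k=G_\alpha$, each maximal in the preceding one. The indices $b_i=|L_{i-1}:L_i|$ have product $n$.

Suppose that we have a $D$-chain from $G$ to a subgroup $H\le L_{i-1}$; initially $i=1$ and $H=G$. Apply Lemma~\ref{la:primitive-chain} to the primitive action of $L_{i-1}$ on the cosets of $L_i$, and take preimages. This gives a $D$-chain from $L_{i-1}$ to some $J\le L_i$ with $|L_{i-1}:J|\le b_i^{\OO((\log d)^2)}$. Intersect it with $H$ and append it to the old chain. The intersections can be computed as point stabilizers of $H$ in coset actions of degree at most $|L_{i-1}:J|$. The new chain ends in $H\cap J\le L_i$, and $|H:H\cap J|\le|L_{i-1}:J|$.

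After $k$ steps we have a $D$-chain $G=H_0\ge\dots\ge H_\ell=H$ with $H\le G_\alpha$ and $|G:H|\le n^{\OO((\log d)^2)}$. Let $\Omega^*$ be the set of right cosets of $H$, and let $\pi(Hg)=\alpha^g$. The right cosets of the groups $H_i$ partition $\Omega^*$, and these partitions form a $D$-ary sequence once repetitions are deleted.
\end{proof}

\section{Unaffected Orbits}\label{sec:orbits}

We need Babai's Unaffected Stabilizers Theorem \cite{Babai16} for a single orbit of a group with a $d$-ary sequence. A more general version is proved in \cite[Section~5]{GNS18}. The short proof below follows one minimal subgroup down a chain of stabilizers, in the manner of Wielandt's argument reproduced in \cite{Pyber16}.

\begin{lemma}\label{la:unaffected}
Let $L$ be a permutation group with a $d$-ary sequence, and let $\psi\colon L\to A_t$ be an epimorphism with kernel $N$. If $U$ is an orbit of both $L$ and $N$, then $\psi(L_{(U)})=A_t$.
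\end{lemma}

\begin{proof}
Call a subgroup of $L$ \emph{full} if $\psi$ maps it onto $A_t$. If two full subgroups normalize each other, then their intersection is full, because it contains their commutator subgroup and $A_t$ is perfect.

Let $M$ be minimal among the full normal subgroups of $L$. Then $M$ has no proper full normal subgroup $M'$. Indeed, the $L$-conjugates of $M'$ are full and normal in $M$, so their intersection is full, and it is normal in $L$.

Let $\alpha\in U$. Since $L=NL_\alpha$, the group $L_\alpha$ is full. The stabilizers of the classes containing $\alpha$ in the $d$-ary sequence form a chain from $L$ to $L_\alpha$ with indices at most $d$. Refine it to a chain $L=L_0>\dots>L_k=L_\alpha$ in which each term is maximal in the preceding one. All terms are full. We show by induction that $M\le L_i$.

Suppose that $M\le L_{i-1}$, and let $C$ be the kernel of the action of $L_{i-1}$ on the cosets of $L_i$. Then $L_{i-1}/C$ is primitive of degree at most $d$. As $A_t$ is simple, $C$ is full or contained in $N$. In the latter case $(N\cap L_{i-1})/C$ is a normal subgroup of $L_{i-1}/C$ of index $t!/2>D$, so it is trivial by Lemma~\ref{la:small-degree}(\ref{it:normal}). Then the full group $L_i$ contains $N\cap L_{i-1}$ and thus equals $L_{i-1}$, a contradiction. Hence $C$ is full. It follows that $M\cap C$ is a full normal subgroup of $M$, and therefore $M\le C\le L_i$.

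So $M$ fixes $\alpha$. Being normal in $L$, it fixes every point of $U$.
\end{proof}

\section{Local Certificates}\label{sec:certificates}

In this section $G\le\Sym(\Omega)$ is a transitive group with a $d$-ary sequence, $n\ge2$, and $\fx,\fy$ are strings on $\Omega$. A \emph{small call} is an instance of String Isomorphism for a group $L^\Delta$, where $L\le G$ and $\Delta$ is an orbit of $L$ with $|\Delta|\le n/2$. Its \emph{size} is $|\Delta|$. The time needed to answer these calls is accounted for in Section~\ref{sec:algorithm}.

\subsection{The window}

Our window consists of all positions that can be reached by processing orbits of size at most $n/2$.

\begin{lemma}\label{la:window}
For every $K\le G$ there is a set $W\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item\label{it:orbit} $\Iso_K^W(\fx,\fx)$ is a group, and $\Omega\setminus W$ is empty or one of its orbits.
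\item\label{it:invariant} If $g\in\Iso_G^W(\fx,\fx)$ normalizes $K$, then $W^g=W$.
\item\label{it:compute} $W$ can be computed in polynomial time with small calls of total size at most $n$. After that, the same resources suffice to compute $\Iso^W_{Kg}(\fx,\fz)$ for any given $g\in G$ and string $\fz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_0=K$ and $W_0=\emptyset$. Let $W_{i+1}$ be the union of the orbits of $K_i$ of size at most $n/2$, and let $K_{i+1}=\Iso_{K_i}^{W_{i+1}}(\fx,\fx)$. The groups $K_i$ decrease, so the sets $W_i$ increase, and $K_i=\Iso_K^{W_i}(\fx,\fx)$ by induction. Let $\ell$ be least with $W_{\ell+1}=W_\ell$, and put $W=W_\ell$. Every orbit of $K_\ell$ outside $W$ has more than $n/2$ points, so there is at most one. This is Part~\ref{it:orbit}.

Let $g$ be as in Part~\ref{it:invariant}. If $g$ normalizes $K_i$, where $i<\ell$, then it leaves $W_{i+1}$ invariant. It also preserves $\fx$ on $W_{i+1}\subseteq W$, so it normalizes $K_{i+1}$. Induction gives $W^g=W$.

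For Part~\ref{it:compute}, induction shows that $\Iso_{Kg}^{W_i}(\fx,\fz)$ is empty or a right coset of $K_i$. From it we obtain $\Iso_{Kg}^{W_{i+1}}(\fx,\fz)$ by processing $W_{i+1}\setminus W_i$ orbit by orbit. All calls are small, and their domains are disjoint. With $g=1$ and $\fz=\fx$, the same procedure produces the groups $K_i$ and the sets $W_i$.
\end{proof}

\subsection{Using a single certificate}

Let $\FC$ be a block system such that $G^{\FC}$ is primitive of degree at most $d$, and suppose that $u$ is a test tuple for $G^{\FC}$. Thus $u$ is a tuple of $t$ blocks, and its orbit $u^G$ has size at most $d^t$. Let $K$ be the subgroup of $G$ that stabilizes each entry of $u$, and let $W$ be the set given by Lemma~\ref{la:window}. For $\fz\in\{\fx,\fy\}$ define
\[
 R(\fz)=\{u^g\mid g\in\Iso_G^W(\fx,\fz)\}\subseteq u^G.
\]
This set records where the pattern $\fx|_W$ occurs in $\fz$. Note that $u\in R(\fx)$. The elements of $G$ that map $u$ to a given tuple form a coset $Kg$. So we can compute $R(\fx)$ and $R(\fy)$, together with all the sets $\Iso_{Kg}^W(\fx,\fz)$, using small calls of total size at most $(2d^t+1)n$.

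\begin{lemma}\label{la:certificate}
\leavevmode
\begin{enumerate}
\item\label{it:canonical} Every $h\in\Iso_G(\fx,\fy)$ maps $R(\fx)$ onto $R(\fy)$.
\item\label{it:transitive} If $R(\fx)=u^G$, then a group $F\le\Aut_G(\fx)$ that is transitive on $\FC$ can be computed in additional time $(d^tn)^{\OO(1)}$, without further calls.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:canonical} holds because $\Iso_G^W(\fx,\fx)\,h=\Iso_G^W(\fx,\fy)$.

Suppose that $R(\fx)=u^G$. Let $L$ be the set of those $g\in\Iso_G^W(\fx,\fx)$ that induce an even permutation of the entries of $u$. It is a union of cosets that we have already computed. Its elements normalize $K$, so they leave $W$ invariant by Lemma~\ref{la:window}(\ref{it:invariant}). Hence $L$ is closed under products and is a group.

The action on the entries of $u$ is a homomorphism $\psi\colon L\to A_t$ with kernel $\Iso_K^W(\fx,\fx)$. It is onto, because all even rearrangements of the test tuple $u$ lie in $u^G=R(\fx)$. The $L$-invariant set $U=\Omega\setminus W$ is empty or an orbit of $\ker\psi$. Therefore $E=L_{(U)}$ satisfies $\psi(E)=A_t$, trivially in the first case and by Lemma~\ref{la:unaffected} in the second.

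For each $v\in u^G$ choose $g_v\in\Iso_G^W(\fx,\fx)$ with $u^{g_v}=v$, and let $F$ be generated by the groups $g_v^{-1}Eg_v$. To see that $F\le\Aut_G(\fx)$, let $e\in E$ and $g=g_v$. The permutation $g^{-1}eg$ fixes $U^g$ pointwise. For $\alpha\in W$ it maps $\alpha^g$ to $\alpha^{eg}$, and since $\alpha^e\in W$ we have
\[
 \fx(\alpha^{eg})=\fx(\alpha^e)=\fx(\alpha)=\fx(\alpha^g).
\]

Finally, join two blocks of $\FC$ by an edge if they are entries of a common tuple in $u^G$. This graph is $G$-invariant and has an edge, so it is connected by primitivity. Since $g_v^{-1}Eg_v$ is transitive on the entries of $v$, adjacent blocks lie in the same $F$-orbit. Thus $F$ is transitive on $\FC$.
\end{proof}

\section{String Isomorphism}\label{sec:algorithm}

We first treat groups that come with a $d$-ary sequence, and then change the action to cover all of $\Gd$.

\begin{algorithm}[ht]
\caption{String Isomorphism}\label{alg:main}
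\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{transitive $G\le\Sym(\Omega)$ with a $d$-ary sequence $\FB_0\succ\dots\succ\FB_h$, strings $\fx,\fy$}
\Output{$\Iso_G(\fx,\fy)$}
\BlankLine
\lIf{$n=1$}{\Return $G$ if $\fx=\fy$, and $\emptyset$ otherwise}
choose a block system $\FC$ with $\{\Omega\}\succ\FC\succeq\FB_1$ and $G^{\FC}$ primitive\;
\If{$G^{\FC}$ has no test tuple}{
 process each coset of $G_{(\FC)}$ orbit by orbit and \Return the union\label{line:luks}\;
}
choose a test tuple $u$ and compute $R(\fx)$ and $R(\fy)$\label{line:pattern}\;
\eIf{$R(\fx)\ne u^G$}{
 $F:=1$ and $Hg:=\{g'\in G\mid R(\fx)^{g'}=R(\fy)\}$; \Return $\emptyset$ if this set is empty\label{line:babai}\;
}{
 take $F$ from Lemma~\ref{la:certificate}(\ref{it:transitive}); $H:=G_B$ for some $B\in\FC$, and $g:=1$\label{line:fix}\;
}
compute $\Iso_{Hg}(\fx,\fy)$ orbit by orbit and \Return $F\cdot\Iso_{Hg}(\fx,\fy)$\label{line:last}\;
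\end{algorithm}

\begin{theorem}\label{thm:d-ary}
Given a transitive group $G\le\Sym(\Omega)$ with a $d$-ary sequence and strings $\fx,\fy$, one can compute $\Iso_G(\fx,\fy)$ in time $2^{(\log d)^{\OO(1)}}n^{\OO((\log d)^3)}$.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:main}. All calls are answered recursively, with the inherited sequences.

\emph{Correctness.} Line~\ref{line:luks} is Luks's reduction. In Line~\ref{line:babai}, the set $Hg$ contains $\Iso_G(\fx,\fy)$ by Lemma~\ref{la:certificate}(\ref{it:canonical}). Here $H$ is the stabilizer of $R(\fx)$. It is a proper subgroup of $G$, because $R(\fx)$ is a nonempty proper subset of the orbit $u^G$. In Line~\ref{line:fix} we have $G=FH$ with $F\le\Aut_G(\fx)$, and $H$ is again proper. In both cases $\Iso_G(\fx,\fy)=F\cdot\Iso_{Hg}(\fx,\fy)$. If $\Iso_{Hg}(\fx,\fy)$ is a coset $H'\sigma$, then this product is represented as $\langle F,H'\rangle\sigma$. In both cases $H$ also contains $G_{(\FB_1)}$, and so
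\begin{equation}\label{eq:progress}
 |H^{\FB_1}|\le\tfrac12|G^{\FB_1}|.
\end{equation}

\emph{Cost of one invocation.} Put $Q=Dd^{2t}$, so that $\log Q=\OO((\log d)^3)$. The calls in Line~\ref{line:luks} are small, since $\FC$ has at least two blocks of equal size. Their total size is at most $Qn$ by Lemma~\ref{la:small-degree}(\ref{it:test}). The small calls in Line~\ref{line:pattern} have total size at most $(2d^t+1)n\le Qn$. The calls in Line~\ref{line:last} have disjoint domains. Test tuples are found by listing the orbits of $G^{\FC}$ on $t$-tuples. Line~\ref{line:babai} is an instance of String Isomorphism for the action of $G$ on the at most $d^t$ tuples in $u^G$, and we solve it by Theorem~\ref{thm:babai}. Apart from its calls, an invocation therefore takes time $2^{(\log d)^{\OO(1)}}n^{\OO(1)}$.

\emph{Number of invocations.} Consider the recursion tree of an instance of size $n\ge2$. We claim that at most $d^2$ of its nodes have size greater than $n/2$. Except for the root, such nodes arise only in Line~\ref{line:last}, where the domains are disjoint, so they form a path. The blocks of the root's partition $\FB_1$ have size at most $n/2$. Hence each domain $\Delta$ on the path meets at least two of them, and $\FB_1[\Delta]$ is the first non-trivial partition of the inherited sequence. The group induced on this partition at the next node of the path is a quotient of a subgroup of $H^{\FB_1[\Delta]}$. By \eqref{eq:progress}, the order of the induced group at least halves in each step. So the path has at most $1+\log d!\le d^2$ nodes, as claimed.

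Thus at most $d^2$ invocations replace an instance of size $n$ by instances of size at most $n/2$ and of total size at most $Q'n$, where $Q'=d^2(Q+1)$. After $j$ such rounds, the instances have size at most $n/2^j$ and total size at most $(Q')^jn$. There are at most $\log n$ rounds, and hence $n^{\OO(\log Q')}=n^{\OO((\log d)^3)}$ invocations in all.
\end{proof}

\begin{theorem}\label{thm:string}
There is an absolute constant $c$ such that, for every $\Gd$-group $G\le\Sym(\Omega)$ and all strings $\fx,\fy$, the set $\Iso_G(\fx,\fy)$ can be computed in time $n^{\OO((\log d)^c)}$.
\end{theorem}

\begin{proof}
Working orbit by orbit, we may assume that $G$ is transitive and $n\ge2$. Apply Theorem~\ref{thm:lift}. Since $\pi$ is equivariant and onto, $G$ acts faithfully on $\Omega^*$, and an element of $G$ maps $\fx$ to $\fy$ exactly if it maps $\fx\circ\pi$ to $\fy\circ\pi$. Solve the new instance by Theorem~\ref{thm:d-ary} with $D$ in place of $d$. As $\log D=\OO((\log d)^2)$ and $|\Omega^*|\le n^{\OO((\log d)^2)}$, this takes time $2^{(\log d)^{\OO(1)}}n^{\OO((\log d)^8)}\le n^{\OO((\log d)^c)}$.
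\end{proof}

\section{Isomorphism for graphs of bounded degree}\label{sec:graphs}

It remains to reduce graphs to strings. The reduction is due to Luks \cite{Luks82} and to Babai and Luks \cite{BL83}; we include the argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Components can be compared in pairs, so let $X$ and $Y$ be connected. Color each vertex by its degree, fix $v\in V(X)$, and try every $w\in V(Y)$. Let $X_i$ and $Y_i$ be the colored subgraphs induced by the vertices at distance at most $i$ from $v$ and $w$, respectively. Let $I_i$ be the set of isomorphisms from $X_i$ to $Y_i$ that send $v$ to $w$. We compute $I_0,I_1,\dots$ in turn, and show along the way that each is empty or a coset of a $\Gd$-group. This is clear for $I_0$.

Suppose that $I_i\ne\emptyset$. Let $E_X$ and $E_Y$ be the sets of edges with exactly one end, the \emph{inner} end, in $X_i$ and $Y_i$, respectively. As degrees are preserved, every element of $I_i$ can be extended by a bijection $E_X\to E_Y$ that respects inner ends. All these extended maps form a coset. Its group has a product of symmetric groups of degree at most $d$ as a normal subgroup, with the previous group as the quotient, so it lies in $\Gd$.

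Label each pair $(e,f)\in E_X^2$ with the color of the outer end of $e$ and with whether the outer ends of $e$ and $f$ are equal, adjacent, or neither. Do the same for $E_Y^2$. The label-preserving maps in the coset correspond exactly to the elements of $I_{i+1}$. We find them by Theorem~\ref{thm:string}, applied to at most $n^4$ positions.

After fewer than $n$ steps we have $E_X=\emptyset$. Then $I_i$ is the set of isomorphisms from $X$ to $Y$ that send $v$ to $w$. In total, we have solved polynomially many instances of polynomial size.
\end{proof}

\section{Concluding Remarks}

We have seen that local certificates can be used one at a time, because passing to the stabilizer of an invariant relation, or fixing a block on which known automorphisms act transitively, does not make the recursion branch. Together with a description of the change of action by subgroup chains, this gives a short proof of the theorem of Grohe, Neuen and Schweitzer.

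We have made no effort to optimize the exponent. It would be interesting to know whether the same idea leads to a short proof of the $n^{\OO(\log d)}$ bound of \cite{HJ26}. This would require avoiding the enlargement of the domain and working with shorter test tuples.

\begin{thebibliography}{99}

\bibitem{Babai16}
L.~Babai. Graph isomorphism in quasipolynomial time [extended abstract]. In \emph{Proc.\ 48th STOC}, pages 684--697, 2016. Full version: arXiv:1512.03547.

\bibitem{BKL83}
L.~Babai, W.~M. Kantor, and E.~M. Luks. Computational complexity and the classification of finite simple groups. In \emph{Proc.\ 24th FOCS}, pages 162--171, 1983.

\bibitem{BL83}
L.~Babai and E.~M. Luks. Canonical labeling of graphs. In \emph{Proc.\ 15th STOC}, pages 171--183, 1983.

\bibitem{BLS87}
L.~Babai, E.~M. Luks, and \'A.~Seress. Permutation groups in NC. In \emph{Proc.\ 19th STOC}, pages 409--420, 1987.

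\bibitem{Cameron81}
P.~J. Cameron. Finite permutation groups and finite simple groups. \emph{Bull.\ London Math.\ Soc.}, 13:1--22, 1981.

\bibitem{DM96}
J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{GPRV18}
S.~P. Glasby, C.~E. Praeger, K.~Rosa, and G.~Verret. Bounding the composition length of primitive permutation groups and completely reducible linear groups. \emph{J.\ London Math.\ Soc.}, 98:557--572, 2018. arXiv:1712.05520.

\bibitem{GNS18}
M.~Grohe, D.~Neuen, and P.~Schweitzer. A faster isomorphism test for graphs of small degree. In \emph{Proc.\ 59th FOCS}, pages 89--100, 2018. Section numbers refer to the full version, arXiv:1802.04659.

\bibitem{HJ26}
M.~Hajiaghayi and M.~JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.

\bibitem{Helfgott19}
H.~A. Helfgott. Isomorphismes de graphes en temps quasi-polynomial (d'apr\`es Babai et Luks, Weisfeiler--Leman, \dots). \emph{Ast\'erisque}, 407:135--182, 2019.

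\bibitem{KL90}
W.~M. Kantor and E.~M. Luks. Computing in quotient groups. In \emph{Proc.\ 22nd STOC}, pages 524--534, 1990.

\bibitem{Luks82}
E.~M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J.\ Comput.\ Syst.\ Sci.}, 25:42--65, 1982.

\bibitem{Luks87}
E.~M. Luks. Computing the composition factors of a permutation group in polynomial time. \emph{Combinatorica}, 7:87--99, 1987.

\bibitem{Maroti02}
A.~Mar\'oti. On the orders of primitive groups. \emph{J.\ Algebra}, 258:631--640, 2002.

\bibitem{Neuen20}
D.~Neuen. Hypergraph isomorphism for groups with restricted composition factors. arXiv:2002.06997, 2020.

\bibitem{Pyber93}
L.~Pyber. Asymptotic results for permutation groups. In \emph{Groups and Computation}, DIMACS Series 11, pages 197--219. AMS, 1993.

\bibitem{Pyber16}
L.~Pyber. A CFSG-free analysis of Babai's quasipolynomial GI algorithm. arXiv:1605.08266, 2016.

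\bibitem{Seress03}
\'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
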